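\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\setenumerate[0]{label=(\roman*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\DG}{\mathbf{G}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Bb}{\overline{\mathbf{B}}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\Gs}{\mathcal{G}_*}
\newcommand{\Gss}{\mathcal{G}_{**}}
\newcommand{\Psq}{\mathbf{P}^{\square}}
\newcommand{\defn}[1]{\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{\textsc{Doeblin Trees without Positive Recurrence}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stochastic recursion on a countable set, started from a fixed state at every integer time with common noise, traces out a forest called the bridge graph. Baccelli, Haji-Mirsadeghi and Murphy proved that this graph, connected along its starting points, is unimodularizable if the state is positive recurrent. Here all recurrence assumptions are removed. For any stationary ergodic noise, the graph is unimodularizable exactly when its time slices have finite mean size. Otherwise it is singular to every unimodular law, even after its marks and orientations are erased. An exact criterion is also given for single components. For an irreducible recurrent Markov chain under any coupling by i.i.d.\ maps, all coalescence classes are shown to have the same invariant mass $W\in[1,\infty]$, which is determined by the two-point motion. If $W$ is finite, every component has exactly one bi-recurrent path, and otherwise none has any. This yields a complete classification of the bridge graphs of irreducible chains by unimodularizability and number of ends.
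\end{abstract}

\tableofcontents

\section{Introduction}

Coupling from the past~\cite{PW} runs copies of a Markov chain from all states and all times with the same noise, so that two copies stay together once they meet. The same construction applies to the stochastically recursive sequences of Borovkov and Foss~\cite{BF}, whose noise is only stationary and ergodic. The trajectories form a random forest, the \defn{Doeblin graph}. Those issued from one fixed state $x^*$ form the \defn{bridge graph} $\B$.

The bridge graph was introduced in 2018 by Baccelli, Haji-Mirsadeghi and Murphy~\cite{BHM}. Their main theorem says that, if the return time to $x^*$ has finite mean, then $\B$, with consecutive starting points joined, can be rooted so as to be unimodular in the sense of~\cite{AL}. They deduced that each component of $\B$ has a unique bi-infinite path, which is recurrent in both directions of time. In 2022, Baccelli, Haji-Mirsadeghi and Khaniha~\cite{BHK} took up null recurrent Markov chains. They showed that a connected bridge graph is then not unimodularizable in general, and they excluded bi-infinite paths when $\B$ is connected or when any two paths have a chance to meet. They also gave a coupling in which every path is bi-infinite. In 2024, Chemnitz, Engel and Olic\'on-M\'endez~\cite{CEO} described the bi-recurrent paths of a positive recurrent chain as a random attractor.

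This paper replaces these sufficient conditions, for unimodularizability and for the presence or absence of bi-recurrent paths, by necessary and sufficient ones. Section~\ref{sec:bridge} cuts $\B$ into paths called lifelines, and uses them to show that $\B$ is always locally finite, with at most two ends in each component. Section~\ref{sec:networks} attaches to $\B$ a possibly infinite measure obeying the mass transport principle.

Section~\ref{sec:main} proves the main theorem, Theorem~\ref{thm:main}. For any stationary ergodic noise and any $x^*$, the conclusion of~\cite{BHM} holds if the slice $\B_0$ of the bridge graph at time zero satisfies $\E[\#\B_0]<\infty$. In every other case the graph is singular to all unimodular laws, even when viewed as an abstract graph. Theorem~\ref{thm:components} gives the corresponding criterion for a single component.

Section~\ref{sec:markov} treats Markov chains, with no restriction on how transitions from different states are coupled. Suppose the chain is irreducible and recurrent, with invariant measure $\nu$ normalized by $\nu(x^*)=1$. Let $W$ be the supremum of the $\nu$-masses of finite sets of states any two of which can meet. Theorem~\ref{thm:weight} shows that every time slice of every component of the Doeblin graph has mass exactly $W$. Moreover, each component has one bi-recurrent path if $W<\infty$, and none if $W=\infty$. Thus the principal consequence of the theorem of~\cite{BHM} is governed by the finiteness of $W$, a weaker condition than the finiteness of $\nu$. Theorem~\ref{thm:classification} then settles all irreducible chains. In particular, their unmarked components are unimodularizable if and only if the chain is positive recurrent, or recurrent with $W=1$. Section~\ref{sec:simulation} identifies the limit of finite simulations when unimodularizability fails, and Section~\ref{sec:biblio} traces the ideas that come from earlier work.

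\section{The Bridge Graph}\label{sec:bridge}

\subsection{Definition}

Fix a countable set $S$, a state $x^*\in S$, a Polish space $\Xi$, a measurable map $h:S\times\Xi\to S$, and a stationary ergodic sequence $\xi=(\xi_t)_{t\in\Z}$ in $\Xi$. The sequence is taken to be the coordinate process on $\Xi^\Z$, with shifts given by $\xi_t\circ\theta_r=\xi_{t+r}$. A random object is \defn{shift-covariant} if composing it with $\theta_r$ translates it in time by $-r$. The conventions $0\cdot\infty=0$ and $1/\infty=0$ are in force. For $s\le t$, write
\[
f_t:=h(\cdot,\xi_t),\qquad F_{s,t}:=f_{t-1}\circ\cdots\circ f_s,
\]
where $F_{s,s}$ is the identity.

The \defn{Doeblin graph} $\DG$ has vertex set $\Z\times S$ and an edge from each $(t,x)$ to its \defn{parent} $(t+1,f_t(x))$. Children and descendants therefore lie in the past. A vertex counts as its own descendant. The \defn{slice} at time $t$ of a subgraph or vertex set $\Gamma$ is $\Gamma_t:=\{x:(t,x)\in\Gamma\}$, and $V_t(\Gamma):=\{t\}\times\Gamma_t$.

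The vertices $o_s:=(s,x^*)$ are the \defn{sources}. The \defn{bridge graph} $\B$ is the union of the forward paths from all sources, and $\BC$ is the component of $o_0$ in $\B$. In both $\DG$ and $\B$, two vertices are connected exactly when their forward paths meet. The graph $\Bb$ is $\B$ together with the \defn{spine}, that is, with an edge from $o_s$ to $o_{s+1}$ added wherever there is none. It is connected. Finally, let
\[
\sigma:=\inf\{n\ge1:F_{0,n}(x^*)=x^*\}.
\]
The standing assumption of~\cite{BHM} is $\E[\sigma]<\infty$. Here $\sigma$ may even be infinite.

If $w:\Z\times\Z\to[0,\infty]$ is random and $w(s,t)\circ\theta_r=w(s+r,t+r)$, then $\E[w(0,t)]=\E[w(-t,0)]$. Summing over $t$ gives the mass transport principle on $\Z$,
\begin{equation}\label{eq:mtpZ}
\E\sum_{t}w(0,t)=\E\sum_{s}w(s,0).
\end{equation}
The following consequence is standard.

\begin{lemma}\label{lem:unbounded}
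In a shift-covariant random family of disjoint subsets of $\Z$, a.s.\ every infinite member is unbounded below.
\end{lemma}

\begin{proof}
In each member that has a least element, send unit mass from every element to the least one. The mass leaving $0$ is at most $1$. By~\eqref{eq:mtpZ}, a.s.\ no integer receives infinite mass.
\end{proof}

\subsection{Lifelines}

For $v\in\B$, let $\lambda(v)$ be the largest $s$ such that $o_s$ is a descendant of $v$. The \defn{lifeline} of $s$ is $L_s:=\{v\in\B:\lambda(v)=s\}$, and its \defn{lifetime} is $\ell_s:=\#L_s\in\{1,2,\ldots,\infty\}$. Since $\lambda(o_s)=s$ and $\lambda$ is nondecreasing along forward paths, $L_s$ is an initial segment of the path from $o_s$. It stops just before that path first meets the path from a later source. In particular $\ell_0\le\sigma$. The lifelines partition the vertices of $\B$.

\begin{proposition}\label{prop:lifelines}
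The graphs $\B$ and $\Bb$ are a.s.\ locally finite. In each of them,
\begin{equation}\label{eq:degree}
\E\,\#\{v\in V_0(\B):\deg v\ne2\}\le2 .
\end{equation}
If $\psi\ge0$ is a shift-covariant random function on the vertices of $\B$ that is constant on each component, then
\begin{equation}\label{eq:lifetime}
\E\sum_{v\in V_0(\B)}\psi(v)=\E[\ell_0\,\psi(o_0)].
\end{equation}
In particular, $\E[\#\B_0]=\E[\ell_0]\le\E[\sigma]$.
\end{proposition}

\begin{proof}
Let $J(v)$ be the number of finite lifelines whose last vertex is a child of $v$. Sending unit mass from $s$ to $s+\ell_s$ when $\ell_s<\infty$ gives $\E\sum_{v\in V_0(\B)}J(v)\le1$. A child of $v$ in $\B$ either precedes $v$ on the same lifeline or is the last vertex of another lifeline. So the degree of $v$ in $\B$ is $1+J(v)$ if $v$ is a source and $2+J(v)$ if it is not. The spine changes only the degrees of sources, each by at most $2$. As $V_0(\B)$ contains one source, local finiteness and~\eqref{eq:degree} follow.

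For~\eqref{eq:lifetime}, apply~\eqref{eq:mtpZ} to $w(s,t):=\psi(o_s)1_{\{s\le t<s+\ell_s\}}$.
\end{proof}

\subsection{Bi-infinite Paths}

A vertex of $\B$ is \defn{immortal} if it has infinitely many descendants in $\B$, or equivalently if infinitely many sources descend from it. Otherwise it is \defn{mortal}. The set $A$ of immortal vertices has slices
\begin{equation}\label{eq:A}
A_t=\{y\in S:F_{s,t}(x^*)=y\text{ for infinitely many }s\le t\}.
\end{equation}

\begin{proposition}\label{prop:ends}
Almost surely, every immortal vertex has exactly one immortal child. Consequently, $f_t$ maps $A_t$ bijectively onto $A_{t+1}$, and $A$ is a disjoint union of bi-infinite directed paths, at most one in each component of $\B$.
\end{proposition}

\begin{proof}
By local finiteness, every immortal vertex has an immortal child. Call $u$ an \emph{entry} into $L_s$ if $u$ is immortal, $u\notin L_s$, and the parent of $u$ lies in $L_s$. An entry is the last vertex of its own lifeline.

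Start from an immortal vertex whose parent is in $L_s$ and pass to an immortal child zero or more times. Since $L_s$ has no vertex before time $s$, an entry into $L_s$ is reached. Hence $L_s$ has at least one entry if it meets $A$, and at least two if one of its vertices has two immortal children.

Send unit mass from $s$ to $r$ when the last vertex of $L_s$ is an entry into $L_r$. The mass leaving $0$ is at most $1_{\{L_0\cap A\ne\emptyset\}}$. The mass entering $0$ is the number of entries into $L_0$, which is at least this indicator. By~\eqref{eq:mtpZ}, a.s.\ no lifeline has two entries, which proves the first claim. The others follow because parents of immortals are immortal and forward paths in one component meet.
\end{proof}

A component of $\B$ is thus a two-ended tree if it meets $A$, and a one-ended tree otherwise. It is called a \defn{line} if all its degrees equal $2$, in which case it is a single bi-infinite directed path.

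\section{Random Networks}\label{sec:networks}

\subsection{Unimodularizable and Singular Networks}

As in~\cite{AL}, $\Gs$ and $\Gss$ denote the Polish spaces of isomorphism classes of connected, locally finite, marked graphs with one and two roots. A measure $\mu$ on $\Gs$, finite or not, satisfies the \defn{mass transport principle} (MTP) if
\[
\int\sum_{v\in\Gamma}g[\Gamma,o,v]\,\mu(d[\Gamma,o])=\int\sum_{v\in\Gamma}g[\Gamma,v,o]\,\mu(d[\Gamma,o])
\]
for all measurable $g:\Gss\to[0,\infty]$. A probability measure with this property is \defn{unimodular}. A measurable set or function on $\Gs$ is \defn{root-invariant} if it is unaffected by moving the root. The MTP is preserved by multiplication with a root-invariant density and by erasure of marks.

A \defn{unimodularization} of a random rooted network is a unimodular measure that agrees with its law on all root-invariant sets (see~\cite{Kh}). The network is \defn{unimodularizable} if it has one. At the other extreme, it will be called \defn{singular} if, for every unimodular $Q$, it lies a.s.\ in some root-invariant set of $Q$-measure zero. Singularity survives any biasing, conditioning or change of root.

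\begin{lemma}\label{lem:rigidity}
Let $\mu$ be a $\sigma$-finite measure on $\Gs$ satisfying the MTP, and let $Q$ be unimodular. Then there are a root-invariant set $N$ with $\mu(N)=0$ and a root-invariant function $\varphi\ge0$ such that the restriction of $Q$ to the complement of $N$ equals $\varphi\mu$.
\end{lemma}

\noindent\emph{Proof (sketch).} Take the Lebesgue decomposition of $Q$ with respect to $\mu$. The MTP for $\mu$ lets one enlarge the null set to a root-invariant one, and the two MTPs together force the density to be root-invariant. Complete details are in the appendix.

\subsection{The Slice Measure}

Let $\Gamma$ be $\B$ or $\Bb$, and write $\Gamma(v)$ for the component of $v$. Two versions of $\Gamma$ are considered. In the \defn{marked} version, which is the one in~\cite{BHM}, edges keep their orientation and $(t,y)$ carries the mark $(y,\xi_t)$. In the \defn{bare} version, marks and orientations are erased. Rooted components of either version are measurable elements of $\Gs$, by Proposition~\ref{prop:lifelines} and \cite[Section~3.2]{BHM}. In each case, define the \defn{slice measure}
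\[
\mu(H):=\E\sum_{v\in V_0(\B)}1_{\{[\Gamma(v),v]\in H\}} .
\]
Its total mass is $\E[\#\B_0]$. Let $\mathcal L\subseteq\Gs$ be the root-invariant set of networks in which every degree is $2$.

\begin{lemma}\label{lem:slice}
The slice measure satisfies the MTP, and for root-invariant $\varphi\ge0$,
\begin{equation}\label{eq:invariant}
\int\varphi\,d\mu=\E\big[\ell_0\,\varphi[\Gamma(o_0),o_0]\big].
\end{equation}
In particular, $\mu$ and the law of $[\Gamma(o_0),o_0]$ have the same root-invariant null sets. The marked slice measure is $\sigma$-finite. The bare one is $\sigma$-finite on the complement of $\mathcal L$.
\end{lemma}

\begin{proof}
The MTP is~\eqref{eq:mtpZ} applied to
\[
w(s,t):=\sum_{u\in V_s(\B)}\ \sum_{v\in V_t(\Gamma(u))}g[\Gamma(u),u,v].
\]
Formula~\eqref{eq:invariant} is a case of~\eqref{eq:lifetime}, and the null sets agree because $\ell_0\ge1$. In the marked version, the networks whose root has a given state form a set of measure at most $1$.

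In the bare version, let $H_{r,k}$ be the set of rooted graphs with a vertex $v$ such that $\deg v\ne2$ and the ball of radius $r$ around $v$ contains the root and has at most $k$ vertices. Let every vertex of degree other than $2$ whose $r$-ball has at most $k$ vertices send unit mass to each vertex of that ball. The MTP and~\eqref{eq:degree} give $\mu(H_{r,k})\le2k$. These countably many sets cover the complement of $\mathcal L$.
\end{proof}

The last assertion is what allows the marks to be dropped. The sources need not be recognizable in the bare graph, but the vertices of degree other than $2$ are, and there are few enough of them to serve instead.

\section{Unimodularizability and Bi-recurrence}

\subsection{The Criterion for the Bridge Graph}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\xi$ be any stationary ergodic sequence and $x^*$ any state. The following hold for both the marked and the bare version of $\Bb$.
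\begin{enumerate}
\item If $\E[\#\B_0]<\infty$, then $[\Bb,o_0]$ has a unique unimodularization, namely
\[
\Psq(H):=\frac1{\E[\#\B_0]}\,\E\sum_{v\in V_0(\B)}1_{\{[\Bb,v]\in H\}}.
\]
\item If $\E[\#\B_0]=\infty$, then $[\Bb,o_0]$ is singular.
\end{enumerate}
When $\B$ is a.s.\ connected, both statements also hold with $\B$ in place of $\Bb$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be $\Bb$, or $\B$ in the connected case, and let $\mu$ be its slice measure. A root-invariant function of $[\Gamma,o_0]$ is shift-invariant, hence a.s.\ constant. By Lemma~\ref{lem:slice}, the function is $\mu$-a.e.\ equal to the same constant.

Suppose $\E[\#\B_0]<\infty$. Then $\Psq=\mu/\E[\#\B_0]$ is unimodular, and by the preceding remark it is a unimodularization. Let $Q$ be any unimodularization, and take $N$ and $\varphi$ from Lemma~\ref{lem:rigidity}. Then $Q(N)=\P([\Gamma,o_0]\in N)=0$, so $Q=\varphi\mu$. Since $\varphi$ is $\mu$-a.e.\ constant, $Q=\Psq$.

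Suppose $\E[\#\B_0]=\infty$. If all degrees of $\Gamma$ equal $2$, then $\Gamma$ is the spine and $\#\B_0=1$. This event is shift-invariant and cannot have probability $1$, so it is null. Thus $\mu(\mathcal L)=0$, and $\mu$ is $\sigma$-finite in both versions. Given a unimodular $Q$, take $N$ and $\varphi$ from Lemma~\ref{lem:rigidity}. The function $\varphi$ is $\mu$-a.e.\ constant, $\int\varphi\,d\mu\le1$, and $\mu$ is infinite. Hence $\varphi=0$ $\mu$-a.e. The complement of $N$ therefore has $Q$-measure zero, and it contains $[\Gamma,o_0]$ a.s.
\end{proof}

The next two examples show that positive recurrence is not necessary, and that finite slices are not sufficient. In both, $T$ is a positive integer random variable with $\E[T]<\infty$ and $\E[T^2]=\infty$.

\begin{example}
Let $S=\Xi=\{0,1\}$ and $h(x,a):=a$. Let $\xi$ be the stationary sequence made of alternating runs of zeros and ones with i.i.d.\ lengths distributed as $T$. For either choice of $x^*$ and $n\ge1$,
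\[
\P(\sigma>n)=\frac{\E[(T-n+1)^+]}{2\E[T]},
\]
so $\E[\sigma]=\infty$. No state meets the assumption of~\cite{BHM}, but $\#\B_0\le2$ and Theorem~\ref{thm:main}(i) applies.
\end{example}

\begin{example}
Let $S=\N=\{0,1,\ldots\}$ and $x^*=0$. Let $\xi$ be the indicator sequence of a stationary renewal process with gaps distributed as $T$, and put $h(x,0):=x+1$ and $h(x,1):=0$. All paths merge at each renewal, so $\B$ is a two-ended tree. One has $\B_0=\{0,\ldots,a\}$, where $a$ is the number of initial zeros of $\xi_{-1},\xi_{-2},\ldots$. This number is finite but has infinite mean, so the bare tree is singular.
\end{example}

\subsection{The Criterion for Components}

When $\B$ is disconnected, a component may be unimodularizable although $\Bb$ is not. Let $\mathcal J$ be the $\sigma$-algebra of root-invariant events of the marked network $[\BC,o_0]$. The \defn{mean lifetime} of $\BC$ is
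\[
m:=\E[\ell_0\mid\mathcal J]\in[1,\infty].
\]
Fix a root-invariant function on $\Gs$, with values in $[1,\infty]$ and also written $m$, that represents it. Then every component of $\B$ has a mean lifetime.

\begin{theorem}\label{thm:components}
Let $U:=\{m<\infty\}$ in the marked case and $U:=\{m<\infty\}\cup\{\BC\text{ is a line}\}$ in the bare case. In either case, $[\BC,o_0]$ is unimodularizable if and only if $\P(U)=1$, and it is singular if and only if $\P(U)=0$.
\end{theorem}

\begin{proof}
First, there is a measure $Q_0$ satisfying the MTP such that
\[
Q_0(H)=\P(\{[\BC,o_0]\in H\}\cap U)\quad\text{for all root-invariant }H.
\]
In the marked case, take $m^{-1}$ times the slice measure of $\B$ and use~\eqref{eq:invariant}. In the bare case, restrict this measure to the complement of $\mathcal L$, erase the marks, and add an atom of mass $\P(\BC\text{ is a line})$ at the rooted graph $\Z$. If $\P(U)=1$, then $Q_0$ is a unimodularization. If $\P(U)>0$, then $Q_0/\P(U)$ is unimodular and gives full measure to every root-invariant set that a.s.\ contains $[\BC,o_0]$, so $[\BC,o_0]$ is not singular.

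Conversely, let $Q$ be unimodular. Let $\mu'$ be the slice measure of $\B$, restricted in the bare case to the complement of $\mathcal L$. It is $\sigma$-finite and satisfies the MTP, so Lemma~\ref{lem:rigidity} provides $N$ and $\varphi$. In the bare case, set $\varphi:=0$ on $\mathcal L$, which does not change $\varphi\mu'$. In both cases $\varphi[\BC,o_0]$ is $\mathcal J$-measurable, and~\eqref{eq:invariant} gives
\[
\E\big[m\,\varphi[\BC,o_0]\big]=\E\big[\ell_0\,\varphi[\BC,o_0]\big]=\int\varphi\,d\mu'\le1 .
\]
Thus $\varphi[\BC,o_0]=0$ a.s.\ on $U^c$. Since $\mu'(N)=0$, also $[\BC,o_0]\notin N$ a.s.\ on $U^c$. The root-invariant set $\{\varphi=0\}\setminus N$ therefore has $Q$-measure zero and contains $[\BC,o_0]$ with probability at least $1-\P(U)$. Both remaining implications follow.
\end{proof}

\begin{example}
Let $S=\N$ and $x^*=0$. Let $\xi$ be i.i.d.\ on the positive integers with $q_i:=\P(\xi_0=i)>0$ for all $i\ge1$. Put $h(0,i):=i$ and $h(x,i):=x$ for $x\ge1$. Then $\B_0=\N$, so $\Bb$ is singular. On the other hand, $\BC$ is the path $\Z\times\{\xi_0\}$ with leaves attached. The variable $\xi_0$ is $\mathcal J$-measurable and $\E[\ell_0\mid\xi_0]=1+1/q_{\xi_0}$. Hence $m<\infty$ a.s., and $\BC$ is unimodularizable.
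\end{example}

Components of finite mean lifetime retain the shape found in~\cite{BHM}.

\begin{proposition}\label{prop:IF}
Almost surely, every component of $\B$ with finite mean lifetime has finite slices and two ends. If $\P(m<\infty)>0$, then $\inf_{n\ge0}\P(F_{0,n}(x^*)\in K)>0$ for some finite $K\subseteq S$.
\end{proposition}

\begin{proof}
Fix $k\in\N$ and let $\B'$ be the union of the components with mean lifetime at most $k$. By~\eqref{eq:lifetime}, $\E[\#\B'_0]=\E[\ell_01_{\{m\le k\}}]\le k$. So a.s.\ all slices and all lifelines of $\B'$ are finite. A finite lifeline leads into the lifeline of a later source. Each component of $\B'$ thus has infinitely many sources, and by Lemma~\ref{lem:unbounded} infinitely many of them precede time $0$. They descend from finitely many vertices at time $0$, one of which must be immortal.

For the second claim, choose $k$ with $\P(m\le k)>0$, and then a finite $K$ with $\P(\B'_0\not\subseteq K)<\P(m\le k)$. On $\{m\le k\}$ one has $F_{0,n}(x^*)\in\B'_n$. By stationarity, for all $n\ge0$,
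\[
\P(F_{0,n}(x^*)\in K)\ge\P(m\le k)-\P(\B'_0\not\subseteq K)>0.\qedhere
\]
\end{proof}

\subsection{The Markovian Case}\label{sec:markov}

In this section $\xi$ is i.i.d., and the transition matrix $P(x,y):=\P(f_0(x)=y)$ is irreducible. It may be periodic, and the variables $(f_0(x))_{x\in S}$ may depend on each other in any way. Write
\[
\F^-_s:=\sigma(\xi_t:t<s),\qquad\F^+_s:=\sigma(\xi_t:t\ge s).
\]
These two $\sigma$-algebras are independent, and $A_s$ is $\F_s^-$-measurable by~\eqref{eq:A}.

\subsubsection{Bi-recurrent Paths}

Suppose $P$ is recurrent, and let
\begin{equation}\label{eq:nu}
\nu(y):=\sum_{j\ge0}\P(F_{0,j}(x^*)=y,\ \sigma>j).
\end{equation}
It is classical~\cite[Section~1.7]{No} that $0<\nu(y)<\infty$, that $\nu(x^*)=1$ and $\nu P=\nu$, and that every $u:S\to[0,\infty)$ with $uP=u$ is a multiple of $\nu$. Also $\nu(S)=\E[\sigma]$.

Say that states $x$ and $y$ \defn{can meet} if $\P(F_{0,n}(x)=F_{0,n}(y))>0$ for some $n\ge0$. The \defn{weight} of the coupling is
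\[
W:=\sup\{\nu(K):K\subseteq S\text{ is finite and any two states of }K\text{ can meet}\}.
\]
It lies in $[1,\infty]$. A bi-infinite directed path in $\DG$ is \defn{bi-recurrent} if, for every state, its set of visiting times is unbounded above and below.

\begin{theorem}\label{thm:weight}
Suppose $\xi$ is i.i.d.\ and $P$ is irreducible and recurrent. Then $\P(y\in A_0)=\nu(y)/W$ for all $y\in S$, and the following hold a.s.
\begin{enumerate}
\item For every component $D$ of $\DG$ and every $t\in\Z$, one has $\nu(D_t)=W$.
\item If $W<\infty$, then every component of $\B$ is two-ended, and every component of $\DG$ contains exactly one bi-recurrent path.
\item If $W=\infty$, then every component of $\B$ is one-ended, and $\DG$ contains no bi-recurrent path.
\item For every $y\in S$, $\ \nu(F_{-n,0}^{-1}(y))\to W1_{\{y\in A_0\}}$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

When $W<\infty$, part (i) shows that there are exactly $\nu(S)/W$ components. Part (iv) is then a form of coupling from the past for a possibly infinite invariant measure. The idea of the proof is that the mass of a component, read backwards in time, is a martingale that cannot tend to zero, because the component contains sources arbitrarily far in the past.

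\begin{proof}
\emph{Step 1: preliminaries.} By recurrence, a.s.\ the forward path from every vertex visits every state infinitely often. So every component $D$ of $\DG$ contains sources at arbitrarily late times and, by Lemma~\ref{lem:unbounded}, at arbitrarily early times. In particular, all slices of $D$ are nonempty, and
\begin{equation}\label{eq:limsup}
\limsup_{s\to-\infty}\nu(D_s)\ge\nu(x^*)=1 .
\end{equation}
Note also that $D_s=F_{s,t}^{-1}(D_t)$ for $s\le t$. Almost surely, no two states that cannot meet belong to the same slice of a component. Hence, for all $D$ and $t$,
\begin{equation}\label{eq:upper}
\nu(D_t)\le W .
\end{equation}

Let $u(y):=\P(y\in A_0)$. By Proposition~\ref{prop:ends},
\[
1_{\{y\in A_1\}}=\sum_x1_{\{x\in A_0\}}1_{\{f_0(x)=y\}} .
\]
Since $A_0$ and $f_0$ are independent, $u=uP$. Therefore $u=c\nu$ for some $c\in[0,1]$. It will be shown that $c=1/W$.

\emph{Step 2: the case $c>0$.} Let $K$ be an $\F_s^+$-measurable random subset of $S$ such that $\{s\}\times K$ lies in one component of $\DG$. By Proposition~\ref{prop:ends}, $A_s\cap K$ has at most one element. As $A_s$ is independent of $\F_s^+$,
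\begin{equation}\label{eq:hit}
\P(A_s\cap K\ne\emptyset\mid\F^+_s)=\E[\#(A_s\cap K)\mid\F_s^+]=c\,\nu(K).
\end{equation}

Let $D$ be the component of $o_0$ in $\DG$, and let $H$ be the event that $D$ meets $A$. For $s\le0$, the slice $D_s$ is $\F^+_s$-measurable, and a.s.\ $H$ occurs exactly when $A_s\cap D_s\ne\emptyset$. Thus
\[
c\,\nu(D_s)=\P(H\mid\F_s^+),\qquad s\le0 .
\]
By L\'evy's zero-one law, the right side tends a.s.\ to $1_H$ as $s\to-\infty$. By~\eqref{eq:limsup}, the limit is not $0$. Hence $\P(H)=1$, and then $\nu(D_s)=1/c$ a.s.\ for all $s\le0$. By stationarity, the component of each $o_r$ meets $A$ and has slices of mass $1/c$ at all times $s\le r$. Every component contains $o_r$ for arbitrarily large $r$. So every component meets $A$, and all its slices have mass $1/c$.

By~\eqref{eq:upper}, $1/c\le W$. For the reverse inequality, suppose that distinct states $x,y$ can meet. The event that the paths from $(0,x)$ and $(0,y)$ meet has positive probability and is independent of $\{x,y\in A_0\}$. By Proposition~\ref{prop:ends}, the intersection of these two events is null, so $\P(x,y\in A_0)=0$. For every $K$ in the definition of $W$, it follows that $c\,\nu(K)=\E[\#(A_0\cap K)]\le1$. Hence $W=1/c<\infty$, and (i) holds.

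Each component of $\B$ now contains exactly one bi-infinite directed path. For fixed $y$, the sets of times at which these paths visit $y$ are disjoint and unbounded above. By Lemma~\ref{lem:unbounded} they are unbounded below, so the paths are bi-recurrent. Conversely, a bi-recurrent path of $\DG$ contains arbitrarily early sources and so lies in $\B$. This proves (ii).

Finally, apply~\eqref{eq:hit} with $s=-n$ and $K=F_{-n,0}^{-1}(y)$. Since $F_{-n,0}(A_{-n})=A_0$, this gives $c\,\nu(F_{-n,0}^{-1}(y))=\P(y\in A_0\mid\F^+_{-n})$. L\'evy's law yields (iv).

\emph{Step 3: the case $c=0$.} Here $A=\emptyset$ a.s., so all components of $\B$ are one-ended and $\DG$ has no bi-recurrent path. It remains to show that the limit in (iv) is $0$ and that all slices have infinite mass. By~\eqref{eq:upper}, the latter forces $W=\infty$.

For an $\F_0^+$-measurable random set $K\subseteq S$, put $M_n(K):=\nu(F_{-n,0}^{-1}(K))$. The map $f_{-n-1}$ is independent of $\F^+_{-n}$, so
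\[
\E[M_{n+1}(K)\mid\F_{-n}^+]=\sum_{z\in F_{-n,0}^{-1}(K)}\ \sum_x\nu(x)P(x,z)=M_n(K).
\]
If $\E[\nu(K)]<\infty$, then $M_n(K)$ is a nonnegative martingale. It has an a.s.\ limit $M_\infty(K)$, and $\E[M_\infty(K)]\le\E[\nu(K)]$ by Fatou's lemma.

Consider first $K=\{y\}$. For $s>-n$, let $Y_n^s$ be the $\nu$-mass of the set of $x$ such that the first source on the path from $(-n,x)$ is $o_s$. Such an $x$ differs from $x^*$. By~\eqref{eq:nu} and the Markov property,
\begin{equation}\label{eq:Y}
\E[Y_n^s]=\sum_{j\ge1}\P(\sigma=j+n+s)=\P(\sigma>n+s)\longrightarrow0\qquad(n\to\infty).
\end{equation}
Let $o_r$ be the first source on the path from $(0,y)$, and let $I$ be the set of $s$ such that $o_s$ descends from $o_r$. Since $o_r$ is mortal, $I$ is finite. Every path through $(0,y)$ reaches $o_r$, so its first source has its time in $I$. On the event $\{I\subseteq[-k,k]\}$ it follows that
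\[
M_n(\{y\})\le\sum_{|s|\le k}Y^s_n,\qquad n>k .
\]
The probability of this event tends to $1$ as $k\to\infty$. By~\eqref{eq:Y}, $M_n(\{y\})\to0$ in probability. Hence $M_\infty(\{y\})=0$ a.s., which is (iv).

Next suppose $\E[\nu(K)]<\infty$. For finite $S'\subseteq S$, the case of singletons gives $M_\infty(K)=M_\infty(K\setminus S')$ a.s. So $\E[M_\infty(K)]\le\E[\nu(K\setminus S')]$, which tends to $0$ as $S'\uparrow S$. For an arbitrary $\F_0^+$-measurable $K$, apply this to the set that equals $K$ when $\nu(K)\le k$ and is empty otherwise. Letting $k\to\infty$ shows that
\[
M_n(K)\to0\quad\text{a.s.\ on }\{\nu(K)<\infty\}.
\]

Now fix $y\in S$, let $D$ be the component of $(0,y)$ in $\DG$, and take $K=D_0$. Then $M_n(K)=\nu(D_{-n})$, which does not tend to $0$ by~\eqref{eq:limsup}. Therefore $\nu(D_0)=\infty$ a.s. Since $y$ was arbitrary, stationarity gives the same for all slices of all components.
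\end{proof}

If any two states can meet, then $W=\nu(S)$, and (iii) recovers the absence of bi-infinite paths proved under that condition for null recurrent chains in~\cite{BHK}. In general $W\ge\sup_y\nu(y)$. A recurrent chain with unbounded invariant measure thus has one-ended bridge components under \emph{every} coupling. For bounded $\nu$ the coupling can matter.

\begin{example}\label{ex:walk}
Let $P$ be the null recurrent walk on $\Z$ with steps $-1,0,1$ of probabilities $\frac14,\frac12,\frac14$. Here $\nu$ is counting measure. If all states take the same step, then $W=1$. If they take independent steps, then $W=\infty$.

For a third coupling, let $\xi_t=(a_t,b_t)$ be uniform on $\{0,1\}^2$. Let $f_t$ round its argument down to the nearest integer of the same parity as $a_t$, and then add $b_t$. An even difference between two states is preserved, and an odd difference $d$ becomes $d-1$ or $d+1$ with equal probability. So $x$ and $y$ can meet exactly when $|x-y|\le1$, and $W=2$.

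Running the first two couplings independently in the two coordinates of $\Z^2$ gives a recurrent chain with $W=\infty$. Its bridge graph is disconnected and some pairs of states cannot meet, so neither condition of~\cite{BHK} applies. All its components are one-ended by Theorem~\ref{thm:weight}.
\end{example}

\subsubsection{Classification of Irreducible Chains}

\begin{theorem}\label{thm:classification}
Suppose $\xi$ is i.i.d.\ and $P$ is irreducible. The table gives the a.s.\ number of ends of every component of $\B$, and the status of $\Bb$ and $\BC$ rooted at $o_0$. Its entries for $\Bb$ hold for both the marked and the bare version.
\begin{center}
\upshape\small
\begin{tabular}{lcll}
\hline
$P$ & ends & $\Bb$ and marked $\BC$ & bare $\BC$\\
\hline
positive recurrent & $2$ & unimodularizable & unimodularizable\\
null recurrent, $W=1$ & $2$ & singular & unimodularizable\\
null recurrent, $1<W<\infty$ & $2$ & singular & singular\\
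null recurrent, $W=\infty$ & $1$ & singular & singular\\
transient & $1$ & singular & singular\\
\hline
\end{tabular}
\end{center}
In the second row, every component of $\B$ is a line.
\end{theorem}

\begin{proof}
For recurrent $P$, the number of ends is given by Theorem~\ref{thm:weight}. For transient $P$, the expected number of sources descending from $(0,y)$ is $\sum_nP^n(x^*,y)<\infty$, so $A=\emptyset$ a.s.

If $P$ is positive recurrent, then $\E[m]=\E[\#\B_0]\le\E[\sigma]<\infty$, and Theorems~\ref{thm:main} and~\ref{thm:components} give the first row. Otherwise $P^n(x^*,y)\to0$ for every $y$ (see \cite[Section~1.8]{No}). By Proposition~\ref{prop:IF}, $m=\infty$ a.s., and so $\E[\#\B_0]=\infty$. The same two theorems show that $\Bb$ and the marked $\BC$ are singular. For the bare $\BC$, it remains to find the probability that $\BC$ is a line.

In the last two rows $\BC$ is one-ended, so it is not a line. If $W=1$, then $\P(x^*\in A_0)=1$. All sources, and hence all vertices of $\B$, are then immortal. By Proposition~\ref{prop:ends}, every component is a line.

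Suppose $1<W<\infty$. With positive probability $o_0$ is mortal. In that case the bi-recurrent path of $\BC$ contains a source $o_s$ with $s<0$, avoids $o_0$, and later meets the path from $o_0$. By stationarity, there are integers $0<r<n$ for which
\[
H:=\{F_{0,r}(x^*)\ne x^*,\ F_{0,n}(x^*)=F_{r,n}(x^*)\}
\]
has positive probability. This event depends only on $\xi_0,\ldots,\xi_{n-1}$. When it occurs, some vertex on the path from $o_0$ has two children in $\B$. Put $\tau_0:=0$ and $\tau_{k+1}:=\min\{t\ge\tau_k+n:F_{0,t}(x^*)=x^*\}$. These are a.s.\ finite stopping times for $(\F_t^-)$, at least $n$ apart. The events $\theta_{\tau_k}^{-1}H$ are therefore independent, each of probability $\P(H)$. Almost surely one of them occurs, and then $\BC$ is not a line.
\end{proof}

By Example~\ref{ex:walk}, the three null recurrent rows all occur for a single transition matrix.

\subsection{Application to Simulation}\label{sec:simulation}

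Under positive recurrence, \cite{BHM} approximates $\Psq$ by finite windows of $\Bb$ with a uniform root. In the singular case, such a root sees no branching in the limit. Let $\xi$ again be any stationary ergodic sequence, and let $\Gamma^{(n)}$ be the bare subgraph of $\Bb$ induced by $\{(t,F_{s,t}(x^*)):0\le s\le t\le n\}$.

\begin{proposition}
If $\E[\#\B_0]=\infty$, then a.s.\ the graphs $\Gamma^{(n)}$, rooted uniformly, converge in the local weak sense to the graph $\Z$.
\end{proposition}

\begin{proof}
The vertices of $\Gamma^{(n)}$ are those of $L_0,\ldots,L_n$ up to time $n$. Their number is $N_n=\sum_{s=0}^n\min(\ell_s,n+1-s)$. By the ergodic theorem, a.s.\ $\liminf N_n/n\ge\E[\min(\ell_0,k)]$ for every $k$. Since $\E[\ell_0]=\infty$, it follows that $N_n/n\to\infty$.

Besides the edges within these $n+1$ paths, $\Gamma^{(n)}$ has $n$ spine edges and at most $n$ edges leaving the last vertex of a lifeline. Call a vertex special if it is an endpoint of one of the paths or of one of these further edges. There are at most $6n+2$ special vertices. A shortest route from any vertex to the set of special vertices stays in one lifeline. Hence at most $(2r+1)(6n+2)=o(N_n)$ vertices are within distance $r$ of that set. Every other vertex has the same $r$-ball as a vertex of $\Z$.
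\end{proof}

\section{Bibliographical Comments}\label{sec:biblio}

The bridge graph, the spine, bi-recurrence and the formula for $\Psq$ are due to~\cite{BHM}. The computation given there for the unimodularity of $\Psq$ uses positive recurrence only through $\E[\#\B_0]<\infty$, and it is repeated in Lemma~\ref{lem:slice}. The substance of Theorems~\ref{thm:main} and~\ref{thm:components} lies in the converse, in the treatment of components, and in the removal of marks.

Khezeli~\cite{Kh} proved that a unimodular law is determined by its root-invariant events, and described the unimodularizations of networks obtained by extending a unimodular one. Lemma~\ref{lem:rigidity} is a $\sigma$-finite relative of his uniqueness theorem, proved by a density argument that is standard for measured equivalence relations. The marked $\Bb$ extends its spine, so the marked part of Theorem~\ref{thm:main} fits his framework. For the bare graph, where the spine is not given, the additional ingredient is~\eqref{eq:degree}.

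The closest work on null recurrent chains is~\cite{BHK}. It studies $\B$ through the unimodular forest on $\Z$ formed by the return times to $x^*$. Lifelines are a variant of that device which needs no returns, and Proposition~\ref{prop:ends} adapts the counting behind the foil classification of~\cite{EFT}. The common-step coupling in Example~\ref{ex:walk} is, up to the step probabilities, an example from~\cite{BHK}. That paper also notes that the mean number of sources descending from a vertex is given by the Green function, which is the fact used above for transient chains. Its statement on unimodularizability concerns connected bridge graphs of null recurrent chains, whereas Theorem~\ref{thm:classification} decides every irreducible chain and every coupling.

Measuring coalescing sets by the invariant measure goes back to Friedman's work on road coloring~\cite{Fr}, where the state space is finite. Pulling back a stationary probability as a martingale, with a limit whose atoms have equal mass, goes back to Le Jan~\cite{LJ}. For positive recurrent chains, Theorem~\ref{thm:weight} is essentially known. It is shown in~\cite{CEO} that the attractor has a constant size $\kappa$, contains $y$ with probability $\kappa\nu(y)/\nu(S)$, and carries the uniform limit of the pulled-back stationary law. In that case $W=\nu(S)/\kappa$. These arguments start from an invariant measure of finite mass. The new case is $\nu(S)=\infty$, where the martingales may lose mass in the limit. Theorem~\ref{thm:weight} shows that they lose either none of it or all of it, and that $W$ decides which.

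Baccelli and Khezeli~\cite{BK} recently proved that components are indistinguishable, and hence all one-ended or all two-ended, in a broad class of coalescing models on unimodular graphs. Their basic model has independent jumps satisfying balance and irreducibility conditions, and in it a disconnected forest has only one-ended components. Theorem~\ref{thm:weight} assumes neither homogeneity of the state space nor independence between states. The second and third rows of Theorem~\ref{thm:classification}, which have infinitely many two-ended components, do not arise in that model.

\section{Appendix}

\subsection{Postponed Proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigidity}]
Since $\mu$ is $\sigma$-finite, the Lebesgue decomposition gives a measurable set $N_0$ with $\mu(N_0)=0$ and a measurable $\varphi_0:\Gs\to[0,\infty)$ such that $Q$ equals $\varphi_0\mu$ outside $N_0$. Let
\[
N:=\{[\Gamma,o]:[\Gamma,v]\in N_0\text{ for some }v\in\Gamma\}.
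\]
This set is root-invariant and contains $N_0$. By the MTP for $\mu$,
\[
\mu(N)\le\int\sum_v1_{N_0}[\Gamma,v]\,d\mu=\int\sum_v1_{N_0}[\Gamma,o]\,d\mu=0 .
\]
The restriction of $Q$ to the complement of $N$ thus equals $\varphi_0\mu$. It satisfies the MTP because $N$ is root-invariant.

Define a measure $\tilde\mu$ on $\Gss$ by $\int g\,d\tilde\mu:=\int\sum_vg[\Gamma,o,v]\,d\mu$. It is $\sigma$-finite. Indeed, it is finite on the set where $[\Gamma,o]$ lies in a given set of finite $\mu$-measure and the $r$-ball around $o$ contains $v$ and has at most $k$ vertices. For measurable $g\ge0$, the MTP for $\varphi_0\mu$ and then the MTP for $\mu$ give
\begin{align*}
\int g[\Gamma,o,v]\,\varphi_0[\Gamma,o]\,d\tilde\mu
&=\int g[\Gamma,v,o]\,\varphi_0[\Gamma,o]\,d\tilde\mu\\
&=\int g[\Gamma,o,v]\,\varphi_0[\Gamma,v]\,d\tilde\mu .
\end{align*}
Densities with respect to a $\sigma$-finite measure are unique, so $\varphi_0[\Gamma,o]=\varphi_0[\Gamma,v]$ holds $\tilde\mu$-a.e. In other words, for $\mu$-a.e.\ $[\Gamma,o]$ the function $v\mapsto\varphi_0[\Gamma,v]$ is constant. The root-invariant function $\varphi[\Gamma,o]:=\inf_v\varphi_0[\Gamma,v]$ therefore equals $\varphi_0$ $\mu$-a.e., as required.
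\end{proof}

\end{document}
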